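# Rewiring reaches the null model in nearly linear time for every degree sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the switch chain, the edge-swapping algorithm used to compare the degree correlations of a network with those of a uniform simple graph with the same degrees. We show that for every degree sequence with $m$ edges and every starting graph, $m(\log m/\varepsilon)^{O(1)}$ attempted swaps bring the graph within $\varepsilon m$ edges of a uniform sample in expectation, and within $\varepsilon m$ in relative entropy. Here $\varepsilon$ may be as small as a fixed negative power of $m$, and no assumption is made on the degrees. We also show that order $\varepsilon^{-2}m\log m$ swaps can be necessary. In particular, the common rule of a constant number of swaps per edge fails for a scale-free degree sequence.

## 1 Introduction

Whether a feature of a network is significant is usually decided by comparison with a null model that has the same degrees. Degree correlations show why this is needed. Stegehuis [23] proved that the average degree $a(k)$ of the neighbors of degree-$k$ vertices decays as $k^{\tau-3}$ for large $k$ in three null models with degree exponent $\tau\in(2,3)$. So disassortativity can result from the mere absence of multiple edges. These three models match the degrees only approximately. The null model that matches them exactly is the uniform simple graph with the observed degrees.

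In practice this graph is generated by *rewiring*: one repeatedly picks two edges and swaps their endpoints, unless this creates a loop or a multiple edge [16]. The resulting Markov chain is called the switch chain. Experiments and heuristics suggest that a constant number of swaps per edge is enough, such as 100 in [17] or 10 in [21]. Lacking a guarantee, users monitor assortativity or triangle counts until they appear to settle [1, 6].

The rigorous theory concerns mixing in total variation. Kannan, Tetali and Vempala [13] conjectured that the mixing time is always polynomial. This was proved for regular graphs [4] and for stable degree sequences, which include power laws [8, 10]. Recently Fu, Qin and Wang [9] proved it for all bipartite degree sequences. The preprint [18] gives the bound $2n^8$ for all degree sequences on $n$ vertices, for a variant of the chain. These bounds are far above the running times used in practice. The nearly linear bounds that we are aware of need small degrees. Tikhomirov and Youssef [24] treat regular bipartite graphs of fixed degree. Robertson [22] proves the bound $O(\Delta^2m\log m)$ when the number of edges $m$ and the maximal degree $\Delta$ satisfy $m\ge C\Delta^8$.

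No nearly linear bound in total variation can hold for all degree sequences. Take two disjoint edges and join their endpoints to all vertices of a large clique. This degree sequence has three realizations, and the chain waits order $m^2$ steps before it moves. But the realizations differ in only four edges, so this obstruction is irrelevant to most network statistics.

We therefore ask how many edges must be changed to turn the rewired graph into a uniform one. We show that in this sense **a polylogarithmic number of swaps per edge always suffices**, whatever the degrees and the starting graph. We also show that a logarithmic number can be necessary.

## 2 Main results

Let $(d_v)_{v\in[n]}$ be a graphical sequence of positive integers with sum $2m$. Let $\Omega$ be the set of simple graphs with these degrees, and let $\mu$ be the uniform measure on $\Omega$. We write $N(v)$ for the neighborhood of $v$, and put
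$$\operatorname{vol}(S)=\sum_{v\in S}d_v,\qquad L=\log(2m).$$

The distance $\operatorname{dist}(G,G')$ between two graphs is the size of the symmetric difference of their edge sets, counted with multiplicity for multigraphs. The corresponding Wasserstein distance is
$$W(\rho,\rho')=\min \mathbb E\operatorname{dist}(G,G')=\max\,(\rho f-\rho'f).$$
The minimum is over couplings of $\rho$ and $\rho'$, the maximum is over 1-Lipschitz functions $f$, and $\rho f$ is the mean of $f$ under $\rho$. We use the same notation for random sets, and write $\mathrm{KL}$ for relative entropy.

### 2.1 The switch chain

One step of the switch chain picks two oriented edges $(a,j)$ and $(i,b)$ independently and uniformly. If the four vertices are distinct and $ai,jb$ are not edges, it performs the *swap*
$$aj,\ ib\ \longrightarrow\ ai,\ jb. \tag{2.1}$$
Otherwise it does nothing. We write $G\sim G'$ if two graphs differ by a swap. The transition probability between such graphs is $1/m^2$.

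**Theorem 2.1 (Nearly linear mixing).** *There are absolute constants $C,c>0$ such that the following holds for every degree sequence. Let $G_t$ be the graph after $t\ge1$ steps of the switch chain from any $G_0\in\Omega$, and put*
$$\varepsilon_t=C\,L^C\Big(\frac mt+\frac1m\Big)^c .$$
*Then*
$$W(\operatorname{law}(G_t),\mu)\le\varepsilon_t m\qquad\text{and}\qquad \mathrm{KL}(\operatorname{law}(G_t)\,\|\,\mu)\le\varepsilon_t m .$$

A single rewired graph therefore gives the null value of every statistic that is insensitive to a small fraction of the edges. For $\varphi:\mathbb N\to[0,1]$ and $S\subseteq[n]$, let
$$a_\varphi(S,G)=\frac1{\operatorname{vol}(S)}\sum_{i\in S}\sum_{j\in N(i)}\varphi(d_j).$$
When $S$ is the set of vertices of degree close to $k$, this is a bounded version of $a(k)$. It includes the average nearest neighbor rank of [26].

**Corollary 2.2 (Degree correlations after rewiring).** *The constants can be chosen so that $\mathbb E|f(G_t)-\mu f|\le\varepsilon_t$ whenever $|f(G)-f(G')|\le \operatorname{dist}(G,G')/m$ on $\Omega$. In particular,*
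$$\mathbb E\big|a_\varphi(S,G_t)-\mu\, a_\varphi(S,\cdot)\big|\le\frac{2m}{\operatorname{vol}(S)}\,\varepsilon_t .$$

Other examples are the maximal modularity and the fraction of edges in a maximum cut.

Both statements follow from a static result. Define the *imbalance* of a measure $\rho$ on $\Omega$ by
$$\mathcal T(\rho)=\frac1{m^2}\sum_{\{G,G'\}:\,G\sim G'}|\rho(G)-\rho(G')| .$$

**Theorem 2.3 (Almost stationary implies almost uniform).** *There are absolute constants $C,c_0>0$ such that for every degree sequence and every probability measure $\rho$ on $\Omega$,*
$$W(\rho,\mu)\le CL^C\,m\,\big(\mathcal T(\rho)+1/m\big)^{c_0}.$$
*Moreover, $\mu|f-\mu f|\le CL^Cm^{1-c_0}$ for every 1-Lipschitz $f$.*

The classical fact that swaps connect $\Omega$ says that $\mathcal T(\rho)=0$ forces $\rho=\mu$. Theorem 2.3 is a robust form of this fact.

### 2.2 Sketch of the proof

The entropy of $\mu$ is $O(mL)$, and the chain produces entropy at rate at least $\mathcal T^2$. So after a nearly linear time it reaches a law $\rho$ with small imbalance. The work lies in Theorem 2.3.

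Call a vertex heavy if its degree exceeds roughly $m^{1/4}$, and light otherwise. We ignore the edges at a small random set $B$ of vertices. If $b\in B$, then (2.1) looks like a move in which $a$ replaces its neighbor $j$ by $i$. The ratio of the rates of this move and its reverse depends on $i$ and $j$ but not on $a$. We define weights $x_i$ for the heavy vertices by multiplying these ratios along a chain of pivot vertices of decreasing degree.

The weights can have an enormous range. However, they are monotone in the degree. Every replacement of a neighbor can therefore be carried out along the pivots without passing through a state of lower weight than both endpoints, so that errors add up instead of multiplying. It follows that every vertex outside a negligible set chooses its heavy neighbors according to the weights $x_i$, almost independently of the rest of the graph. A symmetrization step then shows that $\rho$ is close to a mixture of explicit random graphs with independent ingredients.

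Finally, we show that any such random graph that has nearly the right degrees is close to $\mu$. The proof uses no enumeration formula and no earlier mixing bound.

### 2.3 A lower bound

**Theorem 2.4 (The logarithm is needed).** *For all integers $h\ge1$ and $1\le q\le2^h$, there are a degree sequence with $\frac12q^2h4^h\le m\le4q^2h4^h$ and a starting graph such that*
$$W(\operatorname{law}(G_t),\mu)\ge\frac m{16q}\qquad\text{for all } t\le \frac{q^2hm}{64}.$$
*For $q=1$ the degrees follow a power law with exponent $\tau=2$: the number of vertices of degree at least $k$ is of order $n/k$, for all $k$ up to the maximal degree.*

Here $h$ is of order $\log m$. So for polynomially small or larger $\varepsilon\le 1/20$, the worst-case number of swaps needed for accuracy $\varepsilon m$ lies between order $\varepsilon^{-2}m\log m$ and $m(\log m/\varepsilon)^{O(1)}$.

### 2.4 Discussion

**Universality.** Theorem 2.1 covers power laws of every exponent, hubs that carry a constant fraction of the edges, dense graphs, and sequences that are barely graphical. It also covers starting graphs that are as assortative or as disassortative as the degrees allow.

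**Individual vertices.** If $m=O(n)$, then in the optimal coupling all but $O(\varepsilon_tn)$ vertices, in expectation, have the same neighbors in the rewired and the uniform graph. These vertices have exactly the same average neighbor degree in both graphs.

**What is not proved.** Our exponent $c$ is small, and Theorem 2.4 only shows that $c\le1/2$. The error $\varepsilon_tm$ is much larger than $\sqrt m$, so the theorem locates null values but does not describe the fluctuations around them. It also gives no information on vertex sets of volume below $\varepsilon_tm$, such as the largest hubs when $\tau\in(2,3)$.

**Earlier ideas.** Edge probabilities of the form $x_ix_j/(1+x_ix_j)$ go back to Park and Newman [19], and were justified for dense uniform graphs in [2, 3]. Sequential coupling is due to Marton [15]. Revealing coordinates one at a time and moving a particle along a path are standard tools for exclusion processes, see for example [14]. Lemma 3.4 is a sparse counterpart of a theorem of Gishboliner [11], and is related to stability results in discrete tomography [5]. The example in Theorem 2.4 is a composition in the sense of Tyshkevich [25].

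## 3 Almost stationary measures

In this section we prove Theorem 2.3.

### 3.1 Preliminaries

The letter $C$ denotes absolute constants, and $a\lesssim b$ means $a\le CL^Cb$. Put $\sigma(x)=x/(1+x)$. We use two elementary facts.

- *Counting.* At most $e^{C(r+1)L}$ multigraphs lie within distance $r$ of a given one.
- *Sequential coupling.* The distance from the law of $(Y_1,\dots,Y_k)$ to a product $\bigotimes_l\nu_l$ is at most $\sum_l\mathbb E\,W(\operatorname{law}(Y_l\mid Y_1,\dots,Y_{l-1}),\nu_l)$. By convexity, the terms only increase if we condition on more.

Given a finite set $S$, weights $x_i>0$ for $i\in S$, a weight $z>0$ and an integer $d\ge0$, the *star law* on subsets $A\subseteq S$ of size at most $d$ is
$$\nu_d(A)=\frac1{Z_d}\,\frac{z^k}{k!}\prod_{i\in A}x_i,\qquad k=d-|A| .$$
We think of $A$ as the heavy neighbors of a vertex of degree $d$, and call its other $k$ half-edges *blanks*. Write
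$$\nu_d(i)=\nu_d(i\in A),\qquad \gamma_d=Z_{d-1}/Z_d,\qquad \gamma_0=0,\qquad n_i=|\{j\in S:x_j\ge x_i\}| .$$

**Lemma 3.1.**

(a) *We have $W(\nu_{d-1},\nu_d)\le1$, and the laws $\nu_d(\cdot\mid i\in A)$ and $\nu_d(\cdot\mid i\notin A)$ are at distance at most 2. Both $\nu_d(i)$ and $\gamma_d$ are nondecreasing in $d$.*

(b) *We have $\nu_d\, k=z\gamma_d$, $\ \nu_d(i)=x_i\gamma_d(1-\nu_{d-1}(i))$ and $\nu_d(i)\le d/n_i$.*

(c) *If $f$ is 1-Lipschitz, then $|\partial_{x_i}\nu_df|\le2\gamma_d$, $\ |\partial_z\nu_df|\le\gamma_d$ and $\log\nu_d\,e^{\lambda(f-\nu_df)}\le C\lambda^2d$. Also, $\log\nu_d\,t^k\le(t-1)\nu_d\,k$ for $t>0$.*

*Proof.* The identities in (b) follow from the definition. Exchanging $i$ and $j$ shows that $\nu_d(j)\ge\nu_d(i)$ when $x_j\ge x_i$, which gives the inequality.

The star law is the law of independent Bernoulli variables and a Poisson variable, conditioned to have sum $d$. By Efron's theorem [7] (see also [12]), independent log-concave variables conditioned on their sum are stochastically increasing in that sum. So the laws for $d-1$ and $d$ can be coupled so that exactly one coordinate increases by one. Applying this to $S$ and to $S\setminus\{i\}$ gives (a).

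The derivative bounds follow from (a), (b) and
$$\partial_z\nu_df=\gamma_d(\nu_{d-1}f-\nu_df),\qquad \partial_{x_i}\nu_df=x_i^{-1}\operatorname{Cov}(f,\mathbb 1_{i\in A}).$$
For the exponential bound we follow [20], and reveal the elements of $A$ and the blanks in random order. If the first item is a blank, the rest has law $\nu_{d-1}$. If it is $i$, the rest has law $\nu_{d-1}(\cdot\mid i\notin A)$. Both are star laws, so by (a) the martingale has $d$ bounded increments, and Hoeffding's lemma applies. Finally, $\partial_z^2\log Z_d=\gamma_d(\gamma_{d-1}-\gamma_d)\le0$. Hence $\log Z_d(tz)-\log Z_d(z)\le(t-1)z\gamma_d$. ∎

We compare $\rho$ and $\mu$ through two kinds of explicit random graphs. Vertices that are not mentioned are isolated.

- A *pairing model* has disjoint vertex sets $H,P$ and weights $(x_i)_{i\in H}$ and $z$. Independently, each pair $ij$ in $H$ is an edge with probability $\sigma(x_ix_j)$, and each $a\in P$ chooses its neighbors in $H$ from $\nu_{d_a}$. The $\kappa$ blanks of the vertices in $P$ are then paired uniformly, as in the configuration model. If $\kappa$ is odd, we first add one half-edge at an auxiliary vertex.
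- A *split model* has a clique $K$ and a disjoint independent set $I$. Each $a\in I$ independently draws $A$ from a star law with parameter $d_a$ on a set containing $K$, and is joined to $A\cap K$. The weights $(x_i)_{i\in K}$ are the same for all $a$.

An *$\epsilon$-model* is a split model, or a pairing model with
$$z^2-\epsilon m\le\mathbb E\kappa\le z^2. \tag{3.1}$$

**Proposition 3.2 (Almost stationary measures are close to models).** *Let $\eta=(\mathcal T(\rho)+1/m)^{1/200}$ and $\delta=\eta^{1/4}$. Suppose that $m$ is large and $\eta\le L^{-2}$. There are a number $\epsilon$ with $\delta\le\epsilon\lesssim\delta$, and disjoint sets $\mathcal C\subseteq\Omega$ of total $\rho$-mass at least $1-2\eta$, such that each $\rho(\cdot\mid\mathcal C)$ is within distance $\epsilon m$ of an $\epsilon$-model.*

**Proposition 3.3 (Models are close to uniform).** *Let $1/m\le\epsilon\le1/4$, and let $\nu$ be an $\epsilon$-model within distance $\epsilon m$ of some probability measure on $\Omega$. Then $W(\mu,\nu)\lesssim\epsilon^{1/4}m$. Moreover, for 1-Lipschitz $f$ and $|\lambda|\le1$,*
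$$\log\nu\,e^{\lambda(f-\nu f)}\le C\lambda^2m. \tag{3.2}$$

*Proof of Theorem 2.3.* Take $c_0=1/3200$. Distances in $\Omega$ are at most $2m$, so we may assume that $m$ is large, $\eta\le L^{-2}$ and $\epsilon\le1/4$. The two propositions and convexity give $W(\rho,\mu)\lesssim\eta^{1/16}m$.

Taking $\rho=\mu$ yields a model $\nu$ that satisfies (3.2) and $W(\mu,\nu)\lesssim m^{1-c_0}$. A 1-Lipschitz function on $\Omega$ extends to a 1-Lipschitz function on all multigraphs, and $\nu|f-\nu f|\le C\sqrt m$ by (3.2). This gives the second statement. ∎

We prove Proposition 3.3 in Section 3.2, and Proposition 3.2 in Sections 3.3–3.5.

### 3.2 Models are close to uniform

**Lemma 3.4.** *Let $d'$ be a graphical sequence on $[n]$, possibly with zeros, and suppose that $D=\sum_v|d_v-d'_v|\le m$. Then every $G\in\Omega$ is within distance $CL\sqrt{mD}$ of a simple graph with degrees $d'$.*

*Proof.* If $u$ has larger degree than $v$ in a simple graph, then some edge $uw$ can be replaced by a non-edge $vw$. We call this a *transfer*. It changes two pairs.

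Let $G'$ be a realization of $d'$ closest to $G$. At each vertex, pair as many edges of $G\setminus G'$ as possible with edges of $G'\setminus G$. This splits the symmetric difference into alternating trails. None is closed, by minimality, so there are $D/2$ trails.

Consider a segment $u_0\dots u_\ell$ of a trail, with $\ell\ge4$ even and $u_0u_1\in G'$. Flipping its pairs in $G'$ gives a graph $G''$ that is $\ell$ closer to $G$. Relative to $d'$, it has one edge too few at $u_0$ and one too many at $u_\ell$. If $d'_{u_\ell}\ge d'_{u_0}$, at most one transfer restores the degrees, which contradicts minimality. Hence
$$d'_{u_\ell}<d'_{u_0}. \tag{3.3}$$

Now let $\ell=6$. In $G''$, let $b$ be a neighbor of $u_6$ and let $a\ne u_0$ be a non-neighbor of $u_0$. Then $d'_a<d'_b$. Otherwise we could delete $u_6b$, add $u_0a$ and make at most one transfer, restoring the degrees with at most four changes. Rank the vertices by decreasing $d'$. The choices $a=u_1$ and $b=u_5$ give, respectively,
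$$\operatorname{rank}(u_1)>d'_{u_6},\qquad\operatorname{rank}(u_5)\le d'_{u_0}.$$

In a segment $u_0\dots u_{10}$, both $\operatorname{rank}(u_5)$ and $d'_{u_4}$ therefore lie in $(d'_{u_{10}},d'_{u_0}]$. Let $0<\alpha\le1$. If $d'_{u_0}\le(1+\alpha)d'_{u_{10}}$, then $|\operatorname{rank}(u_5)-d'_{u_4}|\le\alpha d'_{u_4}$ and $\alpha d'_{u_4}\ge1$. There are at most $3\alpha\sum_vd'_v\le9\alpha m$ such edges $u_4u_5$. By (3.3), each trail contains at most $CL/\alpha$ segments with $d'_{u_0}>(1+\alpha)d'_{u_{10}}$. Thus $\operatorname{dist}(G,G')\le C(\alpha m+DL/\alpha)$. Take $\alpha=\sqrt{D/m}$. ∎

*Proof of Proposition 3.3.* We first prove (3.2). For a split model it follows from Lemma 3.1(c) and independence. For a pairing model, expose the edges in $H$, then the stars, and then the pairs of blanks. Adding a half-edge to a configuration model, or changing the partner of one, alters $O(1)$ edges under the usual switching coupling. So all conditional means are $C$-Lipschitz. The edges in $H$ contribute $C\lambda^2$ times their expected number, which is at most $2m$. The stars and the pairing each contribute $C\lambda^2m$.

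By Markov's inequality, $\nu$ gives mass at least $1/2$ to the multigraphs within distance $2\epsilon m$ of $\Omega$. By counting, one of them, $G_*$, has
$$\nu(G_*)\ge e^{-C\epsilon mL}/|\Omega| .$$
Let $F$ consist of its loops, its extra copies of multiple edges, and its auxiliary edge if there is one. Then $|F|\le2\epsilon m$. Apply Lemma 3.4 with the degrees of $G_*-F$, and add $F$ back. This maps each $G\in\Omega$ to a multigraph with the degrees of $G_*$, at distance $\lesssim\sqrt\epsilon\,m$ from $G$. Let $\mu'$ be the image of $\mu$. Then $W(\mu,\mu')\lesssim\sqrt\epsilon\,m$, and by counting $\log(|\Omega|\,\mu'(G))\lesssim\sqrt\epsilon\,m$ for all $G$.

Suppose that $\nu$ is a split model. Every simple graph with the degrees of $G_*$ has $K$ as a clique and $I$ as an independent set, because the degrees determine $e(K)-e(I)$, where $e(\cdot)$ counts induced edges. The probability that $a$ chooses $A\subseteq K$ is $\prod_{i\in A}x_i$ times a function of $a$ and $|A|$. So all these graphs have probability $\nu(G_*)$, and
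$$\mathrm{KL}(\mu'\|\nu)\lesssim\sqrt\epsilon\,m. \tag{3.4}$$

Suppose that $\nu$ is a pairing model. The probability of a multigraph is a function of its degrees, times $z^\kappa$, divided by the number of pairings and by $2^{\#\text{loops}}\prod_e\operatorname{mult}(e)!$. By Stirling's formula,
$$\log\frac{z^\kappa}{\#\text{pairings}}=\frac{z^2-h(\kappa)}2+O(L),\qquad h(\kappa)=\kappa\log\frac\kappa{z^2}-\kappa+z^2\ge0 .$$
On the support of $\mu'$ we thus have $\log\nu(G)\ge\log\nu(G_*)-\frac12h(\kappa)-C\epsilon mL$. Hence
$$\mathrm{KL}(\mu'\|\nu)-\tfrac12\,\mu'h(\kappa)\lesssim\sqrt\epsilon\,m .$$
By Lemma 3.1(c) with $t=k/z^2$, and by (3.1), we have $\nu(\kappa=k)\le e^{-h(k)+\epsilon m}$. The entropy inequality $\mu'g\le\mathrm{KL}(\mu'\|\nu)+\log\nu\,e^g$ then gives
$$\mu'h(\kappa)\le\mathrm{KL}(\mu'\|\nu)+\epsilon m+\log(2m+1).$$
The last two displays give (3.4) again.

Finally, the entropy inequality and (3.2) give $\mu'f-\nu f\le\lambda^{-1}\mathrm{KL}(\mu'\|\nu)+C\lambda m$ for every 1-Lipschitz $f$. Take $\lambda=\epsilon^{1/4}$. ∎

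### 3.3 Constructing the weights

We now work under the assumptions of Proposition 3.2. Note that $\eta\ge m^{-1/200}$ and $\mathcal T(\rho)\le\eta^{200}$.

**Hidden vertices.** Put each vertex of degree at most $m^{7/8}$ into $B$ independently with probability $\eta$. Call $G\in\Omega$ *good* if, for all $u,v$ and for both $S=N(u)$ and $S=N(u)\setminus N(v)$,
$$\big||B\cap S|-\eta|S|\big|\le\tfrac1{20}\eta^3\max(d_u,m^{1/4}). \tag{3.5}$$
At most $2m^{1/8}$ vertices are ineligible for $B$. By Hoeffding's inequality, each $G$ is therefore good with probability at least $1-m^{-2}$. So we can fix $B$ such that $\operatorname{vol}(B)\le8\eta m$ and the good graphs have $\rho$-mass at least $1-1/m$.

**Classes.** By averaging, there is a shift $\phi$ such that the vertices with $\log d_v\in\phi+\eta\mathbb Z+[0,\eta^2]$ have volume at most $2\eta m$. The other vertices fall into at most $2L/\eta$ groups. Degrees differ by a factor at most $e^\eta$ within a group, and by a factor at least $e^{\eta^2}$ between groups.

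Let $P$ be the union of the groups that contain a vertex of degree below $m^{1/4}$, with $B$ removed. Degrees in $P$ are at most $2m^{1/4}$. Remove $B$ from the other groups as well, and keep those that still have volume at least $\eta^2m$. Call these the *classes* $H_1,\dots,H_R$, in order of decreasing degree, and let $H$ be their union. The discarded set $X=[n]\setminus(P\cup H)$ has $\operatorname{vol}(X)\lesssim\eta m$.

For $u,v\notin B$, put
$$b_u=|B\cap N(u)|,\qquad s_{uv}=|B\cap(N(u)\setminus N(v))|,\qquad\theta_{uv}=\frac{s_{vu}}{s_{uv}+1}.$$
Note that $s_{uv}-s_{vu}=b_u-b_v$. Let $G$ be good, let $u\in H$, and let $v$ lie in a later class or in $P$. Then (3.5) gives
$$s_{uv}\ge\tfrac12\eta^3d_u,\qquad\theta_{uv}\le b_v/b_u\le1-\eta^2/4. \tag{3.6}$$

**Pivots.** We say that the swap (2.1) is an *exchange* between $i$ and $j$, and also between $a$ and $b$. Let $\mathcal T_{uv}(\rho)$ be the sum of $|\rho(G)-\rho(G')|$ over all exchanges $\{G,G'\}$ between $u$ and $v$. A graph admits at most $d_ud_v$ of these, and $\sum_{\{u,v\}}\mathcal T_{uv}=2m^2\mathcal T$. For *pivots* $p_r\in H_r$, put
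$$\Xi(\rho)=\mathcal T(\rho)+\sum_{r<R}\frac{\mathcal T_{p_rp_{r+1}}(\rho)}{d_{p_r}d_{p_{r+1}}}+\sum_{r\le R}\sum_v\frac{\mathcal T_{p_rv}(\rho)}{m\,d_{p_r}} .$$
If the pivots are chosen independently with probability proportional to degree, then $\mathbb E\,\Xi\le7\eta^{-4}\mathcal T$. Fix pivots with $\Xi(\rho)\le7\eta^{196}$.

**Cells.** Put $\zeta=\sum_{j\in P}\theta_{p_Rj}$. On good graphs, $\zeta\le\operatorname{vol}(B)/b_{p_R}\le16m/d_{p_R}$. Round each $\theta_{p_rp_{r+1}}$ strictly upwards to a randomly shifted grid of mesh $\eta^3d_{p_{r+1}}/d_{p_r}$. Round $\zeta$ in the same way with mesh $\eta^3m/d_{p_R}$. The rounded values partition the good graphs into *cells*.

By (3.6), a swap between good graphs changes $\theta_{p_rp_{r+1}}$ by at most $C/(\eta^3d_{p_r})$. It changes at most $Cm^{7/8}$ numerators in $\zeta$, because vertices of $B$ have degree at most $m^{7/8}$. It changes each denominator by $O(1)$. So it changes $\zeta$ by at most $Cm^{7/8}/(\eta^3d_{p_R})$. Since $R\le\eta^{-2}$, the two graphs lie in different cells with probability at most $CR\eta^{-6}m^{-1/8}\le C\eta^{17}$. For some choice of the shifts, therefore,
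$$\sum_{\mathcal C}\rho(\mathcal C)\,\Xi(\rho(\cdot\mid\mathcal C))\le\Xi(\rho)+C(R+1)(\eta^{17}+1/m)\le\eta^6 .$$
So the cells with $\Xi(\rho(\cdot\mid\mathcal C))\le\eta^5$ have total mass at least $1-2\eta$.

**From now on we fix such a cell and write $\rho$ for the conditioned measure.** Thus $\Xi(\rho)\le\eta^5$.

**Weights.** Define $x_i$ for $i\in H$, constant on classes, by letting $x_{p_1}=1$ and letting $x_{p_{r+1}}/x_{p_r}$ be the rounded value of $\theta_{p_rp_{r+1}}$. Let $z/x_{p_R}$ be the rounded value of $\zeta$. (If $H$ is empty, there is one cell and we put $z=1$.) For any graph in the cell, (3.6) gives
$$x_{p_{r+1}}/x_{p_r}\le(1+2\eta^3)\,b_{p_{r+1}}/b_{p_r}<1 .$$
The product of these bounds telescopes, so $x_j/x_u\le Cd_j/d_u$ whenever $x_j\le x_u$. Hence
$$z+\sum_{j:\,x_j\le x_u}x_j\le Cx_u\,m/d_u\qquad(u\in H). \tag{3.7}$$

### 3.4 Neighborhoods follow the star law

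For a probability measure $\pi$ on subsets of $S$ of size at most $d$, we measure the failure of detailed balance by
$$e_{ij}(\pi)=\sum_{A\ni j,\ A\not\ni i}\Big|\pi(A)-\frac{x_j}{x_i}\pi(A+i-j)\Big|,\qquad e_{i0}(\pi)=\sum_{A\not\ni i}\Big|k\,\pi(A)-\frac z{x_i}\pi(A+i)\Big| ,$$
where $k=d-|A|$. Put
$$\mathcal D(\pi)=\sum_{i\in S}\frac1{\max(n_i,d)}\Big(e_{i0}(\pi)+\sum_{j\ne i:\,x_j\le x_i}e_{ij}(\pi)\Big).$$

**Lemma 3.5.** *For every $\alpha>0$, $\ W(\pi,\nu_d)\le4(1+\log|S|)\,\big(\alpha d+\mathcal D(\pi)/\alpha\big)$.*

*Proof.* We first compare marginals. Let $A\sim\pi$ and $A'\sim\nu_d$ be independent. Outside $A\cap A'$, each has $t=d-|A\cap A'|$ items, counting blanks. Exchange each such item of $A$ with each such item of $A'$ at rate $1/t$. This preserves $t$, and moves every element of $A\triangle A'$ at total rate one. So $\pi(i)-\nu_d(i)$ is the net flow of probability along the exchanges that move $i$ from $A$ to $A'$.

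For an exchange of $i\in A'$ with $j\in A$, or with a blank of $A$, the flow minus the reverse flow is, respectively,
$$\frac{\nu_d(A')}t\Big(\pi(A)-\frac{x_j}{x_i}\pi(A+i-j)\Big)\qquad\text{or}\qquad\frac{\nu_d(A')}t\Big(k\,\pi(A)-\frac z{x_i}\pi(A+i)\Big).$$
We list each exchange in a direction with $x_j\le x_i$. Treating the states with $t\le\alpha d$ trivially, we get
$$\sum_i|\pi(i)-\nu_d(i)|\le2\alpha d+\frac2{\alpha d}\sum_i\nu_d(i)\Big(e_{i0}+\sum_{j\ne i:\,x_j\le x_i}e_{ij}\Big). \tag{3.8}$$

Now reveal the coordinates of $A\sim\pi$ in random order, and let $U_l$ be the set of the last $l$ coordinates. Let $\pi'$ and $\nu'$ be $\pi$ and $\nu_d$ conditioned on the values outside $U_l$. By telescoping and Lemma 3.1(a), every 1-Lipschitz $f$ satisfies
$$|\pi f-\nu_df|\le\sum_{l=1}^{|S|}\frac2l\,\mathbb E\sum_{i\in U_l}|\pi'(i)-\nu'(i)| .$$
Since $\nu'$ is a star law, (3.8) applies to $\pi'$ and $\nu'$, with the same threshold $\alpha d$. Given $U_l$, the mean of $e_{ij}(\pi')$ is $e_{ij}(\pi)$ for $i\in U_l$ and $j\in U_l\cup\{0\}$. Also $\nu'(i)\le\min(1,d/n'_i)$, where $n'_i=|\{j\in U_l:x_j\ge x_i\}|$. By symmetry, $\mathbb E[\mathbb 1_{i\in U_l}/n_i']\le1/n_i$. The lemma follows. ∎

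Let $M$ be the set of non-pivots in $H$ of degree at most $\sqrt m/\delta$. Then $|H\setminus M|\le3\delta\sqrt m$. Put $A_a=N(a)\cap H$, and
$$\omega_a=G[H\setminus\{a\}]\quad(a\in M),\qquad\omega_a=\big(G[H],(A_v)_{v\in P\setminus\{a\}}\big)\quad(a\in P).$$
Let $\pi_a$ be the law of $A_a$ given $\omega_a$ under $\rho$. Let $\nu^a$ be the star law on $H\setminus\{a\}$ with parameter $d_a$ and the weights of Section 3.3. Write $\bar e_{ij}=\sum_a\mathbb E\,e_{ij}(\pi_a)$, where $a$ ranges over $(P\cup M)\setminus\{i,j\}$.

**Lemma 3.6.** *For $r<R$, and for every non-pivot $i\in H$ whose class has pivot $p$,*
$$\bar e_{p_rp_{r+1}}\le C\eta^2d_{p_{r+1}},\qquad\bar e_{p_R0}\lesssim\eta m,\qquad\bar e_{ip}=\bar e_{pi}\le C\eta d_i+\frac{2\mathcal T_{ip}}{\eta^2d_i}.$$

*Proof.* We use swaps $av,ub\to au,vb$ with $b\in B$. Those below preserve $\omega_a$. Consider a family of such swaps $G\to G'$, with weights $w$, that take one value of $(\omega_a,A_a)$ to another. Let $\operatorname{out}(G)$ and $\operatorname{in}(G')$ be the total weight leaving $G$ and entering $G'$. Then
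$$\sum_G\rho(G)\operatorname{out}(G)-\sum_{G'}\rho(G')\operatorname{in}(G')=\sum_{G\to G'}w\,\big(\rho(G)-\rho(G')\big). \tag{3.9}$$
In each case we sum the absolute value of (3.9) over $a$, $\omega_a$ and $A_a$.

*Consecutive pivots.* Let $u=p_r$, $v=p_{r+1}$ and $w=1/s_{uv}(G)$. Then $\operatorname{out}=1$ and $\operatorname{in}=\theta_{uv}(G')$. By (3.6), $w\le2/(\eta^3d_u)$ whenever $G$ or $G'$ is good. So the right sides sum to at most $2\mathcal T_{uv}/(\eta^3d_u)\le2\eta^2d_v$. Replacing $\theta_{uv}(G')$ by $x_v/x_u$ costs at most $\eta^3d_v$, because $u$ has $d_u$ neighbors.

*Blanks.* Let $u=p_R$, let $v$ range over $P$, and keep $w=1/s_{uv}(G)$. The right sides sum to at most $2\eta^2m$. Now $\operatorname{out}=|N(a)\cap P|$. Replacing it by $k=d_a-|A_a|$ costs at most $\operatorname{vol}(X)$. The weight $\operatorname{in}$ is $\zeta(G')$ without the terms $v\in N(a)\cup\{a\}$. Each of these terms is at most $Cm^{1/4}/(\eta d_u)$ by (3.6), and $d_a\le\sqrt m/\delta$. So restoring them costs at most $Cm^{3/4}/(\eta\delta)\le\eta m$ in total. Replacing $\zeta$ by $z/x_u$ costs at most $\eta^3m$.

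*Within a class.* Let $u=i$ and $v=p$. These swaps preserve $t=s_{ip}+s_{pi}+\eta^2d_i$. With $w=2/t$, the right sides sum to at most $2\mathcal T_{ip}/(\eta^2d_i)$. In a good graph $|s_{ip}-s_{pi}|\le C\eta^2d_i$, so $\operatorname{out}$ and $\operatorname{in}$ differ from 1 by at most $C\eta^2d_i/t$. By (3.5), at most $t/\eta$ vertices $a$ are adjacent to exactly one of $i$ and $p$. So replacing both weights by 1 costs at most $C\eta d_i$. ∎

**Lemma 3.7.** *We have $\sum_{a\in P\cup M}\mathbb E\,W(\pi_a,\nu^a)\lesssim\delta^2m$.*

*Proof.* We may assume that $H\neq\emptyset$. By Lemma 3.5 with $\alpha=\eta^{1/2}=\delta^2$, it suffices to show that $\sum_a\mathbb E\,\mathcal D(\pi_a)\lesssim\eta m$. We compute $n_i$ in $H$ rather than in $H\setminus\{a\}$, which changes it by a factor at most 2. Then
$$\tfrac12\eta^2m\le n_id_i\le Cm,\qquad\sum_{i\in H}1/n_i\le CL .$$

Form a tree on $H\cup\{0\}$ from the path $0,p_R,\dots,p_1$ by attaching every other vertex to the pivot of its class. Fix $a$ and $\omega_a$, and write $\nu=\nu^a$, $d=d_a$ and $g=\pi_a/\nu$. Then
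$$e_{ij}=\sum_A\nu(A)\,|g(A)-g(A+i-j)|,\qquad e_{i0}=\sum_Ak\,\nu(A)\,|g(A)-g(A+i)| .$$

Let $x_j\le x_i$, and let $j=v_0,\dots,v_\ell=i$ be the path in the tree. The weights are nondecreasing along it. We go from $A$ to $A+i-j$ in two sweeps.

1. Interchange the contents of $(v_{\ell-1},v_\ell),\dots,(v_0,v_1)$, in this order. This carries the vacancy from $i$ to $j$.
2. Interchange the contents of $(v_1,v_2),\dots,(v_{\ell-1},v_\ell)$. This carries the element that started at $j$ to $i$.

Every step that changes the set moves an element from some $v_s$ to $v_{s+1}$, so $\nu$ never decreases. Given $i$, $j$ and the step, the current set $A'$ determines $A$. Before a step of the first sweep, $j\in A'$ and $\nu(A)\le\nu(A')$. Before a step of the second sweep that moves the element from $u$, we have $\nu(A)\le\nu(A')x_j/x_u$.

For $j=0$ we use the same sweeps, except that the step $(v_0,v_1)$ turns a blank into $p_R$. In the second sweep we then have $k\,\nu(A)\le\nu(A')z/x_u$.

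The triangle inequality now bounds $\mathcal D(\pi_a)$ by a combination of the quantities $e_{u'u}$, over tree edges traversed from $u$ to $u'$. We bound their coefficients.

- If $u$ is a non-pivot or $u=0$, the edge is used only for $j=u$. Its coefficient is at most $C\sum_i1/n_i\lesssim1$.
- If $u$ is a pivot, fix $i$ and $A'$ and sum over $j$, including $j=0$. The first sweep contributes at most $|A'|+k=d$. The second contributes at most $Cm/d_u$, by (3.7).
  - If $u'$ is a pivot, summing over $i$ gives the coefficient $\displaystyle C\sum_{i:\,x_i>x_u}\frac{d+m/d_u}{\max(n_i,d)}\lesssim\frac m{d_u}$.
  - If $u'$ is not a pivot, then $i=u'$, and the coefficient is at most $Cm/(n_id_i)$.

These bounds do not depend on $a$. Lemma 3.6 gives
$$\sum_a\mathbb E\,\mathcal D(\pi_a)\lesssim\eta m+R\eta^2m+\sum_i\frac m{n_id_i}\Big(\eta d_i+\frac{\mathcal T_{ip}}{\eta^2d_i}\Big)\lesssim\eta m+\eta^{-4}m\,\Xi(\rho)\lesssim\eta m .\qquad∎$$

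### 3.5 Assembling the model

We first treat the edges between light vertices.

**Lemma 3.8.** *Condition on all edges that are not inside $P$. The expected distance from the conditional law of $G[P]$ to the configuration model with the same degrees is at most $C\eta m$.*

*Proof.* The number $l$ of edges in $P$ is determined by the conditioning. If $l\le\eta m$, the distance is at most $2\eta m$. Otherwise, label the half-edges at each vertex at random. This gives a law $\tilde\rho$ on pairings. Let $\Sigma$ be the sum of $|\tilde\rho(\Pi)-\tilde\rho(\Pi')|$ over pairings that differ in two pairs. Degrees in $P$ are at most $2m^{1/4}$, so at most $Cm^{3/2}$ such changes make a simple pairing non-simple. Every other change of a simple pairing is a swap or preserves the graph. Hence $\mathbb E\Sigma\le Cm^2\mathcal T+Cm^{3/2}\le C\eta^5m^2$.

Reveal the pairs in random order. When $r$ pairs remain, the next pair is that of a uniform remaining half-edge $h$. Switching is a bijection between the pairings containing $hh'$ and those containing $hh''$. Two given pairs are both unrevealed with probability $r(r-1)/(l(l-1))$. So the expected total variation distance between the partner of $h$ and a uniform partner is at most
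$$\frac C{r^2}\cdot\frac{r(r-1)}{l(l-1)}\,\Sigma .$$
In a uniform pairing, changing the partner of $h$ changes the conditional mean of a 1-Lipschitz function by at most 4. Telescoping over $r$ bounds the distance by $C\Sigma/l\le C\Sigma/(\eta m)$. ∎

*Proof of Proposition 3.2.* For $a\in M$, define $y_a>0$ by $zy_a+\sum_{i\in H\setminus\{a\}}\sigma(x_iy_a)=d_a$. Independent Bernoulli variables with means $\sigma(x_iy_a)$, together with a Poisson variable of mean $zy_a$, form a mixture of star laws. The parameter of the mixture has mean $d_a$ and variance at most $d_a$. By Lemma 3.1(a), the Bernoulli variables are within distance $\sqrt{d_a}$ of $\nu^a$. Since $\sum_{a\in M}\sqrt{d_a}\le2m^{7/8}$, Lemma 3.7 remains true with these product laws in place of $\nu^a$ for $a\in M$.

For $a\in P$ put $y_a=\gamma_{d_a}$, and let $\bar y=\sum_{a\in P}y_a$. For $u\in M$ we have $d_a/n_u\le Cm^{-1/4}/(\eta^2\delta)\le\eta$. So Lemma 3.1(b) gives $\nu^a(u)=x_uy_a(1+O(\eta))$.

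Let $\rho(uv)$ be the probability that $uv$ is an edge, and let $\rho(u,P)=\sum_{a\in P}\rho(ua)$. By Lemma 3.7 and the bound on $\operatorname{vol}(X)$, each of the quantities
$$\sum_{a\in M}\sum_{i\in H\setminus\{a\}}|\rho(ai)-\sigma(x_iy_a)|,\quad\sum_{u\in M}|\rho(u,P)-zy_u|,\quad\sum_{u\in M}|\rho(u,P)-\bar yx_u|,\quad|2\,\mathbb E\,e(P)-z\bar y| \tag{3.10}$$
is $\lesssim\delta^2m$. Describing each edge from both of its ends, we obtain
$$\sum_{u,v\in M}|\sigma(x_uy_v)-\sigma(x_vy_u)|+\sum_{u\in M}|zy_u-\bar yx_u|\lesssim\delta^2m. \tag{3.11}$$

It remains to replace $x$ and $y$ by a single system of weights. For $u\in M$ put $w_u=\sqrt{x_uy_u}$ and $\beta_u=\min(w_u,1/w_u)$. Put $\beta_0=\sqrt{z\bar y}$ and $\beta=\beta_0+\sum_{u\in M}\beta_u$.

**Case 1: $\beta<\delta\sqrt m$.** Let $I=\{u\in M:w_u\le1\}$ and $K=M\setminus I$. For $u,v\in I$, the smaller of $\sigma(x_uy_v)$ and $\sigma(x_vy_u)$ is at most $\beta_u\beta_v$. For $u,v\in K$, the larger is at least $1-\beta_u\beta_v$. For $u\in I$, we have $\min(zy_u,\bar yx_u)\le\beta_0\beta_u$.

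By (3.10), the expected numbers of edges inside $I\cup P$ and of non-edges inside $K$ are therefore $\lesssim\delta^2m$. In particular $|K|\lesssim\sqrt m$. Since $|H\setminus M|\le3\delta\sqrt m$, completing $H\setminus I$ to a clique changes $\lesssim\delta m$ pairs in expectation. Now couple the neighborhoods in $H\setminus I$ sequentially, first for $a\in I$ and then for $a\in P$. By Lemma 3.7, $\rho$ is within distance $\lesssim\delta m$ of the split model with clique $H\setminus I$, independent set $I\cup P$ and star laws $\nu^a$.

**Case 2: $\beta\ge\delta\sqrt m$.** Regard the terms of (3.11) as indexed by pairs in $M\cup\{0\}$. There is an index $t$ with $\beta_t>0$ whose terms sum to $\lesssim\beta_t\delta^2m/\beta\le\beta_t\delta\sqrt m$. Multiplying $x$ and $z$ by a constant, and dividing $y$ by it, changes none of our laws. So we may assume that $x_t=y_t$, or that $z=\bar y$ if $t=0$. The inequality
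$$|\sigma(wx)-\sigma(wy)|\ge\min(w,1/w)\,|\sigma(x)-\sigma(y)|$$
then gives
$$|z-\bar y|+\sum_{u\in M}|\sigma(x_u)-\sigma(y_u)|\lesssim\delta\sqrt m. \tag{3.12}$$

Let $T$ consist of $H\setminus M$ and the vertices whose term in (3.12) exceeds $1/6$. Then $|T|\lesssim\delta\sqrt m$. Split $H\setminus T$ into $I=\{u:x_u\le1\}$ and $K=\{u:x_u>1\}$. We have $y_u\le2$ on $I$ and $y_u\ge1/2$ on $K$. So (3.12) gives
$$D:=|z-\bar y|+\sum_{u\in I}|x_u-y_u|\lesssim\delta\sqrt m,\qquad\sum_{u\in K}\Big|\frac1{x_u}-\frac1{y_u}\Big|\lesssim\delta\sqrt m. \tag{3.13}$$
Moreover, $z\bar y\le2m$ and $\sum_{a\in M}\sum_{i\ne a}\sigma(x_iy_a)\le2m$. With (3.13), these imply
$$z+\bar y+|K|+\sum_{u\in I}y_u\lesssim\sqrt m. \tag{3.14}$$

Let $\nu$ be the pairing model on $H$ and $P$ with weights
$$x'_u=x_u\ \ (u\in T\cup K),\qquad x'_u=y_u\ \ (u\in I),\qquad z'=z+D .$$
We couple $\rho$ with $\nu$ in three stages.

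*Edges inside $H$.* Order $H$ with $T$ first, then $K$, then $I$. The pairs in $T\times(T\cup K)$ number $\lesssim\delta m$, and we ignore them. By sequential coupling and Lemma 3.7, the other pairs are within distance $\lesssim\delta^2m$ of independent edges. The pair $ia$, with $i$ before $a$, has probability $\sigma(x_iy_a)$. This equals $\sigma(x'_ix'_a)$ when $a\in I$ and $i\in T\cup K$. The difference is at most $y_a|x_i-y_i|$ inside $I$, and at most $|1/x_a-1/y_a|$ inside $K$. By (3.13) and (3.14), the total difference is $\lesssim\delta m$.

*Edges between $P$ and $H$.* By Lemma 3.7, we can continue with independent stars $\nu^a$ for $a\in P$, at cost $\lesssim\delta^2m$. To change their weights, interpolate linearly from $(x,z)$ to $(x',z')$, with parameter $s\in[0,1]$. Then
$$\frac{\mathrm d}{\mathrm ds}\log Z_d=D\gamma_d+\sum_{i\in I}(y_i-x_i)\,\frac{\nu_d(i)}{x_i(s)} .$$
In the terms with $y_i<x_i$, substitute $\nu_d(i)/x_i(s)=\gamma_d-\gamma_d\nu_{d-1}(i)$. The right side becomes a nonnegative combination of $\gamma_d$, $\nu_d(i)$ and $\gamma_d\nu_{d-1}(i)$. So it is nondecreasing in $d$, and hence $\gamma_d$ does not increase along the interpolation. By Lemma 3.1(c), changing the weights costs at most $3D\bar y\lesssim\delta m$ in total.

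This also shows that under $\nu$,
$$z\bar y-3D\bar y\le\mathbb E\kappa\le z'\bar y\le z'^2 .$$
By (3.13) and (3.14), condition (3.1) holds for $z'$ with some $\epsilon\lesssim\delta$.

*Edges inside $P$.* By Lemma 3.8, we can replace $G[P]$ by a configuration model at cost $C\eta m$. Its degrees differ from the numbers of blanks in $\nu$ only through edges to $X$ and disagreements in the previous stage. The expected total difference is $\lesssim\delta m$, and each half-edge changes $O(1)$ edges.

The edges at $X$ number $\lesssim\eta m$. Hence $W(\rho,\nu)\lesssim\delta m$, which completes the proof. ∎

## 4 Proofs of Theorems 2.1 and 2.4

### 4.1 Upper bound

*Proof of Theorem 2.1.* For any $\rho$ on $\Omega$, the relative entropy $\mathrm{KL}(\rho\|\mu)$ is the entropy of $\mu$ minus that of $\rho$. In an optimal coupling, this difference is at most the conditional entropy of the uniform graph given the other one. By counting,
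$$\mathrm{KL}(\rho\|\mu)\le CL\,\big(W(\rho,\mu)+1\big). \tag{4.1}$$
So it suffices to bound $W$.

Let $\rho_s$ be the law of the chain after a Poisson number of steps with mean $s$. We have $(a-b)\log(a/b)\ge2(a-b)^2/(a+b)$, and each graph admits at most $m^2$ swaps. By Cauchy–Schwarz,
$$-\frac{\mathrm d}{\mathrm ds}\mathrm{KL}(\rho_s\|\mu)=\frac1{m^2}\sum_{\{G,G'\}:\,G\sim G'}\big(\rho_s(G)-\rho_s(G')\big)\log\frac{\rho_s(G)}{\rho_s(G')}\ge2\,\mathcal T(\rho_s)^2. \tag{4.2}$$

The theorem is trivial for $t<m$. Suppose that $m\le t\le m^{3/2}$, and put $\alpha=(m/t)^{c_0/8}$. Since $\mathrm{KL}(\rho_0\|\mu)\le2mL$, (4.2) gives a time $s\le t/2$ with $\mathcal T(\rho_s)\lesssim(m/t)^{1/2}$. Theorem 2.3, (4.1) and the monotonicity of relative entropy give
$$\mathrm{KL}(\rho_{t/2}\|\mu)\lesssim\alpha^4m .$$
Using (4.2) again, we find $s\in[t-\alpha^2m/2,\,t]$ with $\mathcal T(\rho_s)\lesssim\alpha$. By Theorem 2.3, $W(\rho_s,\mu)\lesssim\alpha^{c_0}m$. One step changes at most four pairs, so
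$$W(\rho_s,\operatorname{law}(G_t))\le4\,\mathbb E|\mathrm{Poisson}(s)-t|\le2\alpha^2m+4m^{3/4}.$$
Hence $W(\operatorname{law}(G_t),\mu)\lesssim m(m/t)^{c_0^2/8}$.

For $t>m^{3/2}$, apply this bound to the last $\lfloor m^{3/2}\rfloor$ steps. This proves the theorem with $c=c_0^2/16$. ∎

*Proof of Corollary 2.2.* The function $m|f-\mu f|$ is 1-Lipschitz. So
$$\mathbb E|f(G_t)-\mu f|\le\mu|f-\mu f|+W(\operatorname{law}(G_t),\mu)/m .$$
Theorems 2.3 and 2.1 bound the two terms. Changing one edge changes $a_\varphi(S,\cdot)$ by at most $2/\operatorname{vol}(S)$. ∎

### 4.2 Lower bound

*Proof of Theorem 2.4.* For $1\le s\le qh$, take disjoint sets $U_s$ and $V_s$ of sizes $2^k$ and $4^h/2^k$, where $k=\lceil s/q\rceil$. In $G_0$, the union of the $U_s$ is a clique and the union of the $V_s$ is independent. Join $U_s$ completely to $V_{s'}$ if $s<s'$, and not at all if $s>s'$. In each *block* $U_s\times V_s$, split both sides into halves and join corresponding halves completely.

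The clique has at most $2q^24^h$ edges, and there are at most $2q^2h4^h$ other edges. The pairs $s\le s'$ with the same $k$ give $\frac12q^2h4^h$ edges. This proves the bounds on $m$. For $q=1$, the degrees are of order $2^k$ in $V_k$ and of order $4^h/2^k$ in $U_k$, and $n$ is of order $4^h$. This gives the power law.

Give weight $w=qh+1-s$ to the vertices of $U_s$, and the opposite weight to those of $V_s$. The sum of $w_u+w_v$ over the edges $uv$ depends only on the degrees. The graph $G_0$ contains every pair with positive sum and no pair with negative sum, and the pairs with zero sum are those in the blocks. So all graphs in $\Omega$ agree outside the blocks. By symmetry, each pair in a block is an edge with probability $1/2$ under $\mu$. The 1-Lipschitz function $f=\operatorname{dist}(\cdot,G_0)$ therefore has
$$\mu f=\tfrac12qh4^h\ge\frac m{8q}.$$

A successful swap changes a 4-cycle of pairs that lie in blocks, so both chosen edges lie in the same block. This has probability at most $qh(4^h/2)^2/m^2\le1/(q^3h)$. For $t\le q^2hm/64$, we get
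$$\mathbb Ef(G_t)\le\frac{4t}{q^3h}\le\frac m{16q}.$$
The theorem follows by comparing the last two displays. ∎
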